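\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{definition*}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathcal P}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Gradient flows via Jensen's inequality]{Gradient Flows for Semiconvex Functions on RCD Spaces -- a Proof via Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sturm's theorem that a continuous, weakly $\kappa$-convex function on a locally compact RCD$(K,\infty)$ space has a unique EVI gradient flow from every point in the closure of its domain. A first variation gives Jensen's inequality at barycenters. A separation argument in $\R^n$ turns this inequality into an Euler step with a random endpoint, and the iterated steps converge to a deterministic curve. The argument needs neither weighted spaces nor auxiliary gradient flows.
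\end{abstract}

\maketitle

We fix a complete, locally compact geodesic space $(X,d)$ and a locally finite Borel measure $m$ that charges every nonempty open set. We suppose that $(X,d,m)$ is an RCD$(K,\infty)$ space: the relative entropy $\Ent=\Ent(\cdot|m)$ is weakly $K$-convex on the Wasserstein space $(\Prob_2(X),W_2)$, and the Cheeger energy is quadratic. By the Hopf--Rinow theorem $X$ is proper, that is, closed balls are compact. Geodesics $\gamma:[0,1]\to X$ are minimizing and have constant speed $|\dot\gamma|$. We write $e_t(\gamma)=\gamma_t$.

We also fix a function $V:X\to(-\infty,+\infty]$, continuous as a map into the extended line, with $V\ge -C_0-C_1d^2(\cdot,o)$ for some $o\in X$ and $C_0,C_1>0$. Its domain $X_0=\{V<\infty\}$ is assumed nonempty, and $X'$ is the closure of $X_0$.

\begin{definition*}
Let $\kappa\in\R$.
\begin{itemize}
\item[(i)] $V$ is weakly $\kappa$-convex if any two points are joined by at least one geodesic $\gamma$ with
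\begin{equation}\label{conv}
V(\gamma_t)\le(1-t)V(\gamma_0)+tV(\gamma_1)-\frac\kappa2t(1-t)|\dot\gamma|^2\qquad(0<t<1).
\end{equation}
\item[(ii)] An EVI$_\kappa$-gradient flow for $V$ is a continuous curve $(x_t)_{t\ge0}$, locally absolutely continuous on $(0,\infty)$, such that for each $z\in X_0$
\begin{equation}\label{evi}
\frac d{dt}\frac12d^2(x_t,z)+\frac\kappa2d^2(x_t,z)\le V(z)-V(x_t)\qquad\text{for a.e. }t>0.
\end{equation}
\end{itemize}
\end{definition*}

This is the standard notion \cite{MS1}. Absolute continuity away from $t=0$ is also what the proof in \cite{St} provides. The arXiv text of \cite{St} prints $\kappa$ for $\kappa/2$ in \eqref{evi}. That is a misprint: for $V(x)=\kappa x^2/2$ on $\R$ with $\kappa>0$, the printed inequality fails for large $|z|$.

Our aim is a simple proof of the following result of Sturm \cite{St}.

\begin{theorem*}
Let $V$ be weakly $\kappa$-convex. Then every $x_0\in X'$ is the starting point of exactly one EVI$_\kappa$-gradient flow for $V$. Any two such flows satisfy
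\begin{equation}\label{contract}
d(x_t,x_t')\le e^{-\kappa t}d(x_0,x_0').
\end{equation}
\end{theorem*}

The flows are in fact locally Lipschitz on $(0,\infty)$, and absolutely continuous up to $t=0$ when $x_0\in X_0$. The proof passes through the following form of Jensen's inequality.

\begin{itemize}
\item[(J)] For all $z_1,\dots,z_n\in X_0$ and $\lambda_1,\dots,\lambda_n>0$ with $\sum_i\lambda_i=1$, the function $f=\frac12\sum_i\lambda_id^2(\cdot,z_i)$ has a minimizer $b$ on $X'$ such that
\[
V(b)+\kappa f(b)\le\sum\nolimits_i\lambda_iV(z_i).
\]
\end{itemize}

Once (J) is known, the measure $m$ plays no further role. We therefore obtain a purely metric statement as a by-product.

\begin{corollary*}
On any proper metric space, a lower semicontinuous function $V$ with a quadratic lower bound has an EVI$_\kappa$-gradient flow from every point of $X'$ if and only if it satisfies {\rm(J)}.
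\end{corollary*}

\begin{remark*}
The proof in \cite{St} first shows that all the weighted spaces $(X',d,e^{-nV}1_{X_0}m)$ are RCD spaces. It then invokes the existence of EVI flows for their entropies, passes to the limit $n\to\infty$ in $\Prob_2(X')$, and shows that the limit flow preserves Dirac masses. Muratori and Savar\'e \cite[Thm.~5.10]{MS2} combine the same approximation with a general stability theory and remove local compactness; we do not recover that extension. We keep one idea from \cite{St}, namely to work with measures and to show that their variance vanishes.

That EVI flows imply Jensen's inequality was observed by Han, Liu and Zhu \cite{HLZ}, following Daneri and Savar\'e \cite{DS}. We argue in the opposite direction, which I have not found in the literature. Proving Jensen's inequality by averaging Kantorovich potentials at a Wasserstein barycenter goes back to Agueh and Carlier \cite{AC} and to Kim and Pass \cite{KP}. Lemma~\ref{density} is a variant of the density bounds in \cite{Ra} and \cite{AGSb}, and Lemma~\ref{variation} uses the comparison of horizontal and vertical derivatives from \cite{AGSb}.

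Lemma~\ref{step} is analogous to the Debrunner--Flor lemma for monotone sets \cite{DF}. Conger, Hoffmann and Savar\'e \cite{CHS} obtain point-valued Euler steps from equilibrium theorems, under a barycentric convexity assumption that involves the squared distance. Our steps are measure-valued and need no convexity of the distance. Their convergence is proved by the method of Crandall and Liggett \cite{CL}, in the form due to Kobayashi \cite{Ko}.
\end{remark*}

We use three standard properties of the space $(X,d,m)$. None of them involves $V$.

\begin{itemize}
\item[(R1)] Along \emph{every} $W_2$-geodesic whose endpoints have finite entropy,
\[
\Ent(\mu_t)\le(1-t)\Ent(\mu_0)+t\,\Ent(\mu_1)-\frac K2t(1-t)W_2^2(\mu_0,\mu_1).
\]
See \cite[Prop.~2.23]{AGSb}, and \cite{AGMR} for $\sigma$-finite $m$. This is derived there from the heat flow of $(X,d,m)$, and it is an input of \cite{St} as well.
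\item[(R2)] Let $u$ be Lipschitz on bounded sets. Its minimal weak upper gradient $|Du|$ is bounded $m$-a.e.\ by the ascending slope $|\nabla^+u|(x)=\limsup_{y\to x}[u(y)-u(x)]_+/d(x,y)$, since the latter is an upper gradient. If $\pi$ is a probability measure on the geodesics in a bounded set and $(e_s)_*\pi\le Mm$ for all $s$, then
\[
\int|u(\gamma_t)-u(\gamma_0)|\,d\pi\le\int_0^t\!\!\int|Du|(\gamma_s)\,|\dot\gamma|\,d\pi\,ds.
\]
See \cite[\S5]{AGSa}.
\item[(R3)] On such functions there is a symmetric bilinear map $(u,v)\mapsto\langle Du,Dv\rangle\in L^\infty_{\rm loc}(m)$ with $\langle Du,Du\rangle=|Du|^2$. See \cite[\S4.3]{AGSb} or \cite[Thm.~4.3.3]{GP}.
\end{itemize}

\medskip

The proof has three stages.
\begin{itemize}
\item Weak $\kappa$-convexity implies (J) (Lemmas~\ref{density}--\ref{jensen}). The curvature bound enters only in Lemma~\ref{density}, and the Hilbertian structure only in Lemma~\ref{variation}.
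\item (J) yields a measure-valued step satisfying a discrete version of \eqref{evi} (Lemma~\ref{step}).
\item The iterated steps converge to a curve of Dirac masses (Lemma~\ref{limit}).
\end{itemize}

An \emph{optimal geodesic plan} is a probability measure $\pi$ on geodesics for which $(e_0,e_1)_*\pi$ is an optimal coupling. Its marginals $(e_t)_*\pi$ form a $W_2$-geodesic.

\begin{lemma}\label{density}
Let $\pi$ be an optimal geodesic plan, concentrated on geodesics of length at most $R$ in a bounded set, and let $\mu_t=(e_t)_*\pi$. If $\mu_0\le Mm$ and $\mu_1\le Me^{-|K|R^2/2}m$, then $\mu_t\le Mm$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $E$ be a bounded Borel set with $\alpha=\mu_t(E)>0$. Conditioning $\pi$ on $\{\gamma_t\in E\}$ gives another optimal geodesic plan. Its marginals $\mu_s'$ satisfy $\mu'_s\le\mu_s/\alpha$ and $\mu_t'(E)=1$. Hence, by (R1),
\[
-\log m(E)\le\Ent(\mu_t')\le\log\frac M\alpha-t\frac{|K|R^2}2+t(1-t)\frac{|K|R^2}2\le\log\frac M\alpha .
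\]
This says $\alpha\le Mm(E)$.
\end{proof}

The next lemma expresses that the average of the directions $-\nabla\varphi_i$ cannot increase the average of the functions $\varphi_i$.

\begin{lemma}\label{variation}
Let $\pi_1,\dots,\pi_n$ be as in {\rm(R2)}, with a common initial marginal $\mu$. Let $\varphi_1,\dots,\varphi_n$ be Lipschitz on bounded sets, and suppose that for $\pi_i$-a.e.\ $\gamma$
\begin{equation}\label{potential}
\varphi_i(x)-\varphi_i(\gamma_0)\le\frac12d^2(x,\gamma_1)-\frac12d^2(\gamma_0,\gamma_1)\qquad\text{for all }x\in X.
\end{equation}
Then every convex combination $\Phi=\sum_i\lambda_i\varphi_i$ satisfies
\[
\limsup_{t\downarrow0}\frac1t\sum_i\lambda_i\int[\Phi(\gamma_t)-\Phi(\gamma_0)]\,d\pi_i\le0.
\]
\end{lemma}

\begin{proof}
Put $w_i^2=\int|\dot\gamma|^2d\pi_i$ and $u_i=\Phi-\varphi_i$. Letting $x\to\gamma_0$ in \eqref{potential} gives $|\nabla^+\varphi_i|(\gamma_0)\le|\dot\gamma|$, so $\int|D\varphi_i|^2d\mu\le w_i^2$. The choice $x=\gamma_t$ in \eqref{potential}, and (R2) with Young's inequality, give respectively
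\begin{align*}
\int[\varphi_i(\gamma_t)-\varphi_i(\gamma_0)]\,d\pi_i&\le-\Big(t-\frac{t^2}2\Big)w_i^2,\\
\int[u_i(\gamma_t)-u_i(\gamma_0)]\,d\pi_i&\le\frac12\int_0^t\!\!\int|Du_i|^2\,d(e_s)_*\pi_i\,ds+\frac t2w_i^2.
\end{align*}
As $s\to0$, the measures $(e_s)_*\pi_i$ converge weakly to $\mu$. They are all bounded by $Mm$ and carried by one compact set, so they also converge against the locally bounded function $|Du_i|^2$. Adding the two inequalities, we see that the upper limit in question is at most
\[
\frac12\int\sum_i\lambda_i\big(|D(\Phi-\varphi_i)|^2-|D\varphi_i|^2\big)\,d\mu .
\]
By (R3) this equals $-\frac12\int|D\Phi|^2d\mu\le0$.
\end{proof}

\begin{lemma}\label{jensen}
If $V$ is weakly $\kappa$-convex, then {\rm(J)} holds.
\end{lemma}

\begin{proof}
{\bf(i)} \emph{Reduction.} Choose $c>0$ with $V\ge-c(1+f)$, and let $0<\eta<1/(2c)$. The function $G=f+\eta V$ is continuous and $G\ge(f-1)/2$, so its sublevel sets are compact subsets of $X_0$. Put $g=\min G$ and $B=\{G\le g+3\eta\}$. It suffices to find $y_\eta\in B$ with
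\begin{equation}\label{approx}
V(y_\eta)+\kappa f(y_\eta)\le\sum\nolimits_i\lambda_iV(z_i)+\eta .
\end{equation}
Indeed, for every $x\in X_0$ we then have
\[
(1-c\eta)f(y_\eta)-c\eta\le G(y_\eta)\le f(x)+\eta V(x)+3\eta.
\]
So $y_\eta$ stays bounded as $\eta\to0$, and any accumulation point $b$ is as required in (J).

{\bf(ii)} \emph{A saddle point.} Fix $\eta$ and let $R=1+\operatorname{diam}(B\cup\{z_1,\dots,z_n\})$. Choose $\delta\in(0,1)$ such that $(4+2|\kappa|)R\delta\le\eta$ and $V\le V(z_i)+\eta/2$ on the closed ball $B_i$ of radius $\delta$ about $z_i$. Let $\nu_i$ be the normalized restriction of $m$ to $B_i$. The set $U=\{G<g+\eta\}$ is open and nonempty, so we can choose $M$ with
\[
Mm(U)\ge1\qquad\text{and}\qquad\nu_i\le Me^{-|K|R^2/2}m\quad\text{for all }i.
\]
Let $\mathcal C$ be the set of probability measures $\sigma\le Mm$ on $B$. Let $\Psi$ be the set of tuples $\psi=(\psi_i)$ of $R$-Lipschitz functions $\psi_i:B_i\to\R$ with $\psi_i(z_i)=0$. Both sets are nonempty, convex and compact, for weak and uniform convergence respectively. Define
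\begin{gather*}
\psi_i^c(x)=\min_{y\in B_i}\Big[\frac12d^2(x,y)-\psi_i(y)\Big]\qquad(x\in X),\\
L(\sigma,\psi)=\sum_i\lambda_i\Big[\int\psi_i^c\,d\sigma+\int\psi_i\,d\nu_i\Big]+\eta\int V\,d\sigma .
\end{gather*}
On $\mathcal C\times\Psi$ the function $L$ is continuous, affine in $\sigma$ and concave in $\psi$. By the minimax theorem \cite{Si} it has a saddle point $(\mu,\psi)$. Write $\varphi_i=\psi_i^c$, $\Phi=\sum_i\lambda_i\varphi_i$ and $F=\Phi+\eta V$. The saddle property has two consequences.
\begin{itemize}
\item[(a)] $\mu$ minimizes $\sigma\mapsto\int F\,d\sigma$ on $\mathcal C$.
\item[(b)] $\varphi_i(x)+\psi_i(y)=\frac12d^2(x,y)$ a.e.\ for every optimal coupling of $\mu$ and $\nu_i$.
\end{itemize}
Here (b) is Kantorovich duality \cite[Thm.~5.10]{Vi}. The restriction to $\Psi$ costs nothing, because $\frac12d^2(x,\cdot)$ is $R$-Lipschitz on $B_i$ for each $x\in B$. The same Lipschitz bound gives $|\varphi_i-\frac12d^2(\cdot,z_i)|\le2R\delta$ on $B$, and hence $|F-G|\le\eta/2$ on $B$.

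{\bf(iii)} \emph{Competitors.} We have $F<g+3\eta/2$ on $U$, and $F>g+3\eta/2$ on $B\cap\{G>g+2\eta\}$. If $\mu$ charged the latter set, then $\mu(U)<Mm(U)$, and moving a little mass from that set into $U$ would contradict (a). Thus $\mu$ is carried by $\{G\le g+2\eta\}$, a compact subset of the interior of $B$.

The geodesics from $B$ to $B_i$ that satisfy \eqref{conv} form a compact set, and by weak convexity $(e_0,e_1)$ maps this set onto $B\times B_i$. So an optimal coupling of $\mu$ and $\nu_i$ lifts to an optimal geodesic plan $\pi_i$ concentrated on such geodesics. By Lemma~\ref{density}, $(e_t)_*\pi_i\le Mm$ for all $t$. For small $t$ this measure is also carried by $B$, so it belongs to $\mathcal C$.

{\bf(iv)} \emph{First variation.} Put $w_i=W_2(\mu,\nu_i)$. For small $t>0$, (a) and \eqref{conv} give
\[
0\le\frac1t\int[\Phi(\gamma_t)-\Phi(\gamma_0)]\,d\pi_i+\eta\Big[\int V\,d\nu_i-\int V\,d\mu-\frac\kappa2(1-t)w_i^2\Big].
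\]
Multiply by $\lambda_i$, sum, and let $t\downarrow0$. By (b), condition \eqref{potential} holds, so Lemma~\ref{variation} yields
\[
\int V\,d\mu+\frac\kappa2\sum_i\lambda_iw_i^2\le\sum_i\lambda_i\int V\,d\nu_i\le\sum_i\lambda_iV(z_i)+\frac\eta2 .
\]
Finally, $\frac12\sum_i\lambda_iw_i^2$ differs from $\int f\,d\mu$ by at most $R\delta$, and $|\kappa|R\delta\le\eta/2$. Hence \eqref{approx} holds on average with respect to $\mu$, and therefore at some point of $B$.
\end{proof}

From now on we use only (J), the properness of $X$, and the lower semicontinuity and quadratic lower bound of $V$. For $y\in X$, $z\in X_0$ and $\mu,\nu\in\Prob_2(X)$ put
\[
H(y,z)=V(y)-V(z)+\frac\kappa2d^2(y,z),\qquad Q(\mu,\nu)=\frac12\iint d^2\,d\mu\,d\nu,
\]
and abbreviate $Q(\mu,\delta_z)$ to $Q(\mu,z)$. Let $\omega=4C_1+2|\kappa|$. For each $z\in X_0$ there is $A_z\ge0$ with
\begin{equation}\label{lower}
H(\cdot,z)\ge-A_z-\frac\omega2d^2(\cdot,z).
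\end{equation}
All step sizes $h,k$ below lie in $(0,1/(2\omega)]$.

\begin{lemma}\label{step}
Assume {\rm(J)}. For each step size $h$ and each $\sigma\in\Prob_2(X')$ there is $\mu\in\Prob_2(X')$ with $V\in L^1(\mu)$ and
\begin{equation}\label{discrete}
Q(\mu,z)-Q(\sigma,z)+h\int H(y,z)\,d\mu(y)\le0\qquad\text{for all }z\in X_0.
\end{equation}
\end{lemma}

\begin{proof}
The function $g_z=\frac12d^2(\cdot,z)-Q(\sigma,z)+hH(\cdot,z)$ is lower semicontinuous. By \eqref{lower} it is bounded below by $\frac14d^2(\cdot,z)$ minus a constant. So for $z\in X_0$ and $\eps>0$, the probability measures $\mu$ on $X'$ with $\int g_z\,d\mu\le\eps$ form a weakly compact set, and they have finite second moment and integrate $V$. We must show that these sets have a common element. By compactness it is enough to treat finitely many points $z_1,\dots,z_n$ and a single $\eps$.

If there were no common element, the convex hull of
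\[
\{(g_{z_1}(y),\dots,g_{z_n}(y)):y\in X_0\}\subset\R^n
\]
would miss the open convex set $(-\infty,\eps)^n$. A separating hyperplane then gives weights $\lambda_i\ge0$ with sum $1$ such that $\sum_i\lambda_ig_{z_i}\ge\eps$ on $X_0$. Discard the zero weights and take $f$ and $b\in X_0$ from (J). Then
\[
\sum_i\lambda_ig_{z_i}(b)=\Big[f(b)-\int f\,d\sigma\Big]+h\Big[V(b)+\kappa f(b)-\sum_i\lambda_iV(z_i)\Big]\le0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{limit}
Assume {\rm(J)}. Every $x_0\in X'$ is the starting point of a continuous curve $(x_t)_{t\ge0}$ with
\begin{equation}\label{integral}
\frac12d^2(x_t,z)-\frac12d^2(x_s,z)+\int_s^tH(x_r,z)\,dr\le0\qquad(0\le s<t,\ z\in X_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu^h_0=\delta_{x_0}$. For $s=h,2h,\dots$ obtain $\mu^h_s$ from $\mu^h_{s-h}$ by Lemma~\ref{step}.

{\bf(i)} \emph{A priori bound.} By \eqref{lower} and \eqref{discrete}, $(1-\omega h)Q(\mu^h_s,z)\le Q(\mu^h_{s-h},z)+hA_z$. Since $1-\omega h\ge e^{-2\omega h}$, induction gives
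\begin{equation}\label{apriori}
Q(\mu^h_s,z)\le e^{2\omega s}\Big(\frac12d^2(x_0,z)+A_zs\Big).
\end{equation}
Now $Q(\mu^h_s,x_0)\le2Q(\mu^h_s,z)+d^2(x_0,z)$, and $z\in X_0$ may be taken arbitrarily close to $x_0$. So for every $\eps>0$ there is $C_\eps\ge0$, independent of $h$ and $s$, with
\begin{equation}\label{boundary}
Q(\mu^h_s,x_0)\le e^{2\omega s}(\eps+C_\eps s^2).
\end{equation}

{\bf(ii)} \emph{Comparison of two schemes.} Put $a(s,t)=Q(\mu^h_s,\mu^k_t)$ for $s\in h\N_0$ and $t\in k\N_0$. We claim that
\begin{equation}\label{cauchy}
a(s,t)\le e^{2\omega(s+t)}p(s,t),\qquad\text{where }p(s,t)=\eps+C_\eps\big[(s-t)^2+hs+kt\big].
\end{equation}
If $s=0$ or $t=0$, this follows from \eqref{boundary}. Let $s,t>0$. Integrate \eqref{discrete} for $\mu^h_s$ in $z$ against $\mu^k_t$, and \eqref{discrete} for $\mu^k_t$ against $\mu^h_s$. Divide by $h$ and $k$ respectively, and add. Since $H(y,z)+H(z,y)=\kappa d^2(y,z)$, the function $V$ drops out:
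\[
\Big(\frac1h+\frac1k+2\kappa\Big)a(s,t)\le\frac{a(s-h,t)}h+\frac{a(s,t-k)}k .
\]
A direct computation shows $p(s-h,t)/h+p(s,t-k)/k=(1/h+1/k)\,p(s,t)$. So if \eqref{cauchy} holds at $(s-h,t)$ and $(s,t-k)$, the right-hand side above is at most
\[
e^{-2\omega\ell}\Big(\frac1h+\frac1k\Big)e^{2\omega(s+t)}p(s,t),\qquad\ell=\min(h,k).
\]
Moreover,
\[
0<e^{-2\omega\ell}\Big(\frac1h+\frac1k\Big)\le(1-\omega\ell)\Big(\frac1h+\frac1k\Big)\le\frac1h+\frac1k-\omega\le\frac1h+\frac1k+2\kappa.
\]
This proves \eqref{cauchy} by induction.

{\bf(iii)} \emph{Convergence.} For real $t\ge0$ put $t_h=h\lceil t/h\rceil$ and $\mu^h_t=\mu^h_{t_h}$. Since $\eps$ is arbitrary, \eqref{cauchy} gives $Q(\mu^h_t,\mu^k_t)\to0$ as $h,k\to0$. As $W_2^2\le2Q$, the measures $\mu^h_t$ converge in $\Prob_2(X')$ to some $\mu_t$. The function $Q$ is $W_2$-continuous, so $Q(\mu_t,\mu_t)=0$, which means that $\mu_t$ is a Dirac mass $\delta_{x_t}$. In the limit \eqref{cauchy} reads
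\[
\frac12d^2(x_s,x_t)\le e^{2\omega(s+t)}\big(\eps+C_\eps(s-t)^2\big),
\]
so the curve is continuous. Summing \eqref{discrete} gives
\[
Q(\mu^h_t,z)-Q(\mu^h_s,z)+\int_{s_h}^{t_h}\!\!\int H(y,z)\,d\mu^h_r(y)\,dr\le0.
\]
By \eqref{lower} and \eqref{apriori}, the inner integral is bounded below, uniformly in $h$ and for bounded $r$. By \eqref{lower} and lower semicontinuity, its lower limit as $h\to0$ is at least $H(x_r,z)$. Fatou's lemma now gives \eqref{integral}.
\end{proof}

\begin{proof}[Proof of the Theorem]
Lemmas~\ref{jensen} and~\ref{limit} provide a continuous solution of \eqref{integral} starting in $x_0$. It is well known that the continuous solutions of \eqref{integral} are exactly the EVI$_\kappa$-gradient flows, and that they satisfy \eqref{contract}, which implies uniqueness. See \cite[\S3]{MS1}, or Appendix~1.
\end{proof}

\section*{Appendix 1}

For completeness we prove the standard facts just used. The doubling of variables in the first step goes back to B\'enilan \cite{Be}.

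\begin{proposition*}
A continuous curve is an EVI$_\kappa$-gradient flow for $V$ if and only if it satisfies \eqref{integral}. Such curves obey \eqref{contract} and are locally Lipschitz on $(0,\infty)$. If $x_0\in X_0$, they are absolutely continuous on $[0,1]$.
\end{proposition*}

\begin{proof}
{\bf(i)} Integrating \eqref{evi} gives \eqref{integral} for $s>0$, and then for $s=0$ by passing to the limit. Now let $x,x'$ be continuous solutions of \eqref{integral}. Then $V$ is locally integrable along both. For $\tau>0$ put
\[
I(r)=\iint_{[r,r+\tau]^2}\frac12d^2(x_s,x'_t)\,ds\,dt.
\]
Differentiate in $r$, and apply \eqref{integral} to $x$ with $z=x'_t$ and to $x'$ with $z=x_s$. This gives
\[
I'(r)\le-\iint_{[r,r+\tau]^2}\big[H(x_s,x_t')+H(x_t',x_s)\big]\,ds\,dt=-2\kappa I(r).
\]
Hence $I(r)\le e^{-2\kappa r}I(0)$. Dividing by $\tau^2$ and letting $\tau\to0$ yields \eqref{contract}.

{\bf(ii)} Given $\beta>0$, choose $\alpha\in[0,\beta)$ with $V(x_\alpha)<\infty$, and put
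\[
\Lambda=\frac{1+V(x_\alpha)-\min_{r\in[\alpha,\beta]}V(x_r)}{\beta-\alpha}.
\]
The lower semicontinuous function $r\mapsto V(x_r)+\Lambda r$ attains its minimum over $[\alpha,\beta]$ at some $s<\beta$. For $0<\tau\le\beta-s$, inequality \eqref{integral} with $z=x_s$ therefore gives
\[
d^2(x_{s+\tau},x_s)\le\Lambda\tau^2+|\kappa|\int_0^\tau d^2(x_{s+r},x_s)\,dr.
\]
By Gronwall's lemma the left-hand side is at most $\Lambda\tau^2e^{|\kappa|\tau}$. Applying \eqref{contract} to the curves $x_{s+\cdot}$ and $x_{s+\tau+\cdot}$, we get
\[
d(x_{t+\tau},x_t)\le e^{|\kappa|(t+\tau)}\sqrt\Lambda\,\tau\qquad(t\ge\beta).
\]
So the curve is locally Lipschitz on $[\beta,\infty)$, with speed at most $e^{|\kappa|t}\sqrt\Lambda$. Differentiating \eqref{integral} now gives \eqref{evi}. If $x_0\in X_0$, we may take $\alpha=0$, so that $\Lambda=O(1/\beta)$ as $\beta\to0$. The speed at time $t$ is then $O(t^{-1/2})$, which is integrable near $0$.
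\end{proof}

\section*{Appendix 2}

\begin{proof}[Proof of the Corollary]
Lemmas~\ref{step} and~\ref{limit} and the Proposition use only the hypotheses of the Corollary, so (J) implies the existence of the flows. For the converse we follow \cite{HLZ}. Let $b$ minimize $f$ on $X'$, and let $(x_t)$ be the flow starting in $b$. It stays in $X'$. Averaging \eqref{integral} over the points $z_i$ gives
\[
\int_0^t\Big[V(x_r)+\kappa f(x_r)-\sum_i\lambda_iV(z_i)\Big]dr\le f(b)-f(x_t)\le0.
\]
Divide by $t$ and let $t\to0$. Lower semicontinuity of $V$ yields (J).
\end{proof}

\end{document}
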